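\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fn}{\mathfrak n}
\newcommand{\vac}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\arraystretch}{1.35}

\begin{document}

\title[Semisimplicity at conformal levels]{A direct proof of semisimplicity for certain affine vertex operator superalgebras at conformal levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

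\begin{abstract}
In this paper, we give a direct proof of the theorem of Adamovi\'c, Ai, Lin and Yang that the Kazhdan-Lusztig categories of $F(4)$, $spo(2|m)$, $osp(4|2n)$, $sl(2|2n)$ and $sl(6|1)$ are semisimple at certain conformal levels. After quantum Hamiltonian reduction, the proof is a comparison of Casimir eigenvalues on tensor products of finite dimensional modules. It uses no branching rules, fusion rules or tensor categories, and no semisimplicity theorem for another affine vertex algebra.
\end{abstract}
\maketitle

\section{Introduction}

Complete reducibility of modules is one of the first questions to ask about a vertex operator superalgebra. For the simple affine vertex operator superalgebra $V_k(\g)$, a natural setting for this question is the Kazhdan-Lusztig category $KL_k^{fin}(\g)$ (see Subsection \ref{sec:aff}). This paper gives a new proof of the main result of Adamovi\'c, Ai, Lin and Yang \cite{AALY}, which reads as follows.

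\begin{theorem}\label{main}
For $\g$ and $k$ in Table \ref{tab1}, the category $KL_k^{fin}(\g)$ is semisimple.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
$\g$ & $k$ & $h^\vee$ & $\g^\natural$\\ \hline
$F(4)$ & $\frac32$ & $-2$ & $so(7)$\\ \hline
$spo(2|m)$, $m\geq 3$, $3\nmid m-1$ & $\frac{m-4}{3}$ & $2-\frac m2$ & $so(m)$\\ \hline
$osp(4|2n)$, $n\geq 2$ & $n-\frac12$ & $2-2n$ & $sl(2)\oplus sp(2n)$\\ \hline
$sl(2|2n)$, $n\geq 2$ & $n-\frac12$ & $2-2n$ & $gl(2n)$\\ \hline
$sl(6|1)$ & $-2$ & $5$ & $gl(4|1)$\\ \hline
\end{tabular}
\caption{}\label{tab1}
\end{table}

The second row combines the families $m=2n$ and $m=2n+1$ of \cite{AALY}. The last two columns fix the minimal root $-\theta$, and hence the normalization of $k$.

The proof in \cite{AALY} passes to the simple minimal $W$-algebra $W=W_k(\g,e_{-\theta})$ and views it as an extension of its affine subalgebra, by means of the decompositions in \cite{AKMPP2}. It then needs the representation theory of that subalgebra. For the first three rows, this comes from Arakawa's rationality theorem at admissible levels \cite{A2}, followed by a theorem on extensions from \cite{Lin}. For $sl(2|2n)$, it comes from the semisimplicity theorem and fusion rules for $V_{-(2n+1)/2}(sl(2n))$ in \cite{ACPV}, which are proved by an induction involving vertex tensor categories and the singlet algebra. For $sl(6|1)$, it comes from the corresponding results on $V_{-1}(sl(4|1))$ in \cite{AKMPP2}, \cite{AMP}. More recently, Gorelik and Kac \cite{GK} proved complete reducibility at boundary admissible levels (see also \cite{LW}). Their result overlaps with Theorem \ref{main} in the second row, where $k+h^\vee=h^\vee/3$.

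We keep the passage to $W$, but use none of the results just listed. Let $E$ be the lowest conformal weight space of a highest weight $W$-module, and apply the modes $G^u(-\frac12)$ of the generators of weight $\frac32$ to it. In the first four rows this gives a map on $\g_{-1/2}\otimes E$ with two properties. On its kernel, the split Casimir operator satisfies a quadratic equation whose roots have sum $k+1$. On its image, the conformal weight is prescribed by the Sugawara formula. These conditions leave very few possibilities for $E$, and they settle the first three rows (Theorems \ref{thm1} and \ref{thm2}). In the last two rows, a similar count shows that every ordinary highest weight module is a spectral flow of $W$ (Theorem \ref{thm3}).

Several ingredients are borrowed. The reduction to $W$ (Lemma \ref{split} and Proposition \ref{reduction}) is the method of \cite{AMP}, and Lemma \ref{conformal} is the criterion for conformal embeddings of \cite{AP}, \cite{AKMPP1}. We include their short proofs. Sugawara weights of the summands of a tensor product are compared in \cite{AKMPP2} in order to decompose $W$ itself. On the highest summand, our quadratic equation comes from the norm formula behind the unitarity bound of Kac, M\"oseneder Frajria and Papi \cite{KMP} (see also \cite[Theorem 3.1]{AKMP}). What we add is the use of both conditions on all summands at once, and the minimality argument of Lemma \ref{minimal}.

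The paper has two further sections. Section 2 collects the general facts that we quote and reduces the problem to $W$. Section 3 proves Theorem \ref{main}.

\section{Preliminaries}

\subsection{Vertex operator superalgebras}
We write $Y(a,z)=\sum_j a_{(j)}z^{-j-1}$, and we denote the conformal vector by $\omega$ and its modes by $L(n)$. A weak module is \emph{ordinary} if $L(0)$ acts semisimply with finite dimensional eigenspaces, and its eigenvalues are bounded below in each coset of $\Z$. We need three standard facts. For (1) and (2) see \cite[Sections 4.5 and 4.7]{LL}, where the proofs apply to superalgebras with the usual signs. For (3) see \cite[Section 5]{Li}.

\begin{proposition}\label{basic}
Let $V$ be a simple vertex operator superalgebra, $M$ a weak $V$-module and $0\neq w\in M$.
\begin{enumerate}
\item $Y_M(a,z)w\neq0$ for every non-zero $a\in V$.
\item If $L(-1)w=0$, then $w$ generates a submodule isomorphic to $V$.
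\item Let $s\in V$ be even and Virasoro primary of weight $1$, with $s_{(j)}s\in\delta_{j,1}\C\vac$ for $j\geq0$. Suppose that $s_{(0)}$ is semisimple on $V$ with integer eigenvalues, and put
\[
\Delta(s,z)=z^{s_{(0)}}\exp\Big(\sum_{j\geq1}\frac{s_{(j)}}{-j}(-z)^{-j}\Big).
\]
Then $Y_M(\Delta(s,z)\,\cdot\,,z)$ is a weak module structure on $M$ with the same submodules.
\end{enumerate}
\end{proposition}

\subsection{Kazhdan-Lusztig categories}\label{sec:aff}
Let $\g$ be a simple Lie algebra or a superalgebra from Table \ref{tab1}, and let $k\neq-h^\vee$. Fix a Cartan subalgebra $\h$ and a set of positive roots, and write $\widehat\g=\widehat\fn_-\oplus\widehat\h\oplus\widehat\fn_+$. The objects of $KL_k^{fin}(\g)$ are the weak $V_k(\g)$-modules on which $\g$ acts locally finitely, $\h$ and $L(0)$ act semisimply, and the eigenvalues of $L(0)$ are bounded below in each coset of $\Z$.

\begin{lemma}[{\cite[Theorem 4.3]{AMP}}]\label{split}
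Suppose that all highest weight modules in $KL_k^{fin}(\g)$ are irreducible. Then $KL_k^{fin}(\g)$ is semisimple.
\end{lemma}

\begin{proof}
It suffices to decompose an object $M\neq0$ generated by one weight vector. This vector generates a finite dimensional $\g[t]$-module. Hence $M$ is ordinary, lies in the category $\mathcal O$, and has $\dim M/\widehat\fn_-M<\infty$. Its dual $M^*$ in $\mathcal O$ is the contragredient module twisted by a Chevalley automorphism, so it also lies in $KL_k^{fin}(\g)$.

Take a maximal weight $\mu$ of $M$, and vectors $w\in M$, $f\in M^*$ of weight $\mu$ with $f(w)=1$. Each generates a copy of the irreducible module $L(\mu)$. This gives maps $L(\mu)\to M\to L(\mu)^*\cong L(\mu)$ with non-zero composite, so $M\cong L(\mu)\oplus M_1$. We conclude by induction on $\dim M/\widehat\fn_-M$.
\end{proof}

\subsection{Minimal affine $W$-superalgebras}
From now on $\g$ and $k$ are as in Table \ref{tab1}, so $k\notin\Z_{\geq0}$ and $k\neq-h^\vee$. The invariant form is normalized by $(\theta|\theta)=2$. Choose root vectors such that $x=[e_\theta,e_{-\theta}]$ satisfies $[x,e_{\pm\theta}]=\pm e_{\pm\theta}$. The eigenspaces of $\operatorname{ad}x$ give
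\[
\g=\C e_{-\theta}\oplus\g_{-1/2}\oplus(\g^\natural\oplus\C x)\oplus\g_{1/2}\oplus\C e_\theta .
\]
The roots of the last two summands are taken to be positive. Let $a\mapsto a^\natural$ be the orthogonal projection onto $\g^\natural$, and let $\h^\natural=\h\cap\g^\natural$. The form $B(u,v)=(e_\theta|[u,v])$ on $\g_{-1/2}$ is non-degenerate and $\g^\natural$-invariant.

We recall the structure of the simple algebra $W=W_k(\g,e_{-\theta})$ from \cite[Theorem 5.1]{KW} and \cite{AKMPP1}. It is strongly generated by $\omega$ and by Virasoro primary vectors $J^a$ ($a\in\g^\natural$) and $G^u$ ($u\in\g_{-1/2}$) of weights $1$ and $\frac32$. We write $a(n)=J^a_{(n)}$ and $G^u(r)=G^u_{(r+1/2)}$. The $J^a$ are affine currents, and $[a(n),G^u(r)]=G^{[a,u]}(n+r)$. A simple or central ideal of $\g^\natural$ has level $k+\frac12(h^\vee-h')$, where $h'$ is its dual Coxeter number. Levels, dual Coxeter numbers and Casimir operators always refer to the restriction of $(\cdot|\cdot)$. Finally,
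\begin{equation}\label{ope}
\begin{aligned}
G^u_{(0)}G^v&=B(u,v)\Big(-2(k+h^\vee)\omega+\sum_\alpha :\!J^{a^\alpha}J^{a_\alpha}\!:\Big)
+\sum_\gamma :\!J^{b_\gamma}J^{b'_\gamma}\!:+\,2(k+1)\partial J^{d},\\
G^u_{(1)}G^v&=4(k+1)J^{d}+\sum_\gamma J^{[b_\gamma,b'_\gamma]},
\end{aligned}
\end{equation}
where
\[
d=[[e_\theta,u],v]^\natural,\qquad b_\gamma=[u,u^\gamma]^\natural,\qquad b'_\gamma=[u_\gamma,v]^\natural .
\]
Here $\{a_\alpha\},\{a^\alpha\}$ are dual bases of $\g^\natural$, and $\{u_\gamma\},\{u^\gamma\}$ are dual bases of $\g_{1/2}$ for the form $(e_{-\theta}|[\cdot,\cdot])$. In the last two rows of Table \ref{tab1} we also have $G^u_{(2)}G^v=4(k+1)(k+\frac12h^\vee)B(u,v)\vac$. The coefficient is non-zero, so in these rows $G^u\neq0$ in $W$ for $u\neq0$.

A \emph{highest weight} $W$-module is generated by an eigenvector of $\h^\natural$ and $L(0)$ which is killed by the positive modes of the generators and by the positive root vectors of $\g^\natural$. Such a module is $\h^\natural$-semisimple and has a unique maximal proper submodule. Let $H$ be the functor of quantum Hamiltonian reduction.

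\begin{theorem}[{\cite[Main Theorem]{A1}, \cite{KW}}]\label{arakawa}
The functor $H$ is exact on the category $\mathcal O$ of level $k$, and it sends Verma modules to highest weight modules. If $\lambda$ has level $k$ and $k-\lambda(2x)\notin\Z_{\geq0}$, then $H(L(\lambda))$ is non-zero and irreducible.
\end{theorem}

\begin{proposition}\label{reduction}
Suppose that all ordinary highest weight $W$-modules are irreducible. Then $KL_k^{fin}(\g)$ is semisimple.
\end{proposition}

\begin{proof}
If $L(\lambda)$ is locally finite over $\g$, then $\lambda(2x)\in\Z_{\geq0}$, so $H(L(\lambda))$ is non-zero and irreducible. In particular $H(V_k(\g))=W$.

Let $U$ be a highest weight module in $KL_k^{fin}(\g)$. Then $H(U)$ is a highest weight $W$-module. The complex computing it is the tensor product of $U$ with a Fock space built on copies of finite dimensional $\g^\natural$-modules, so $\g^\natural$ acts locally finitely on $H(U)$. Thus the lowest conformal weight space of $H(U)$ is finite dimensional, and $H(U)$ is ordinary. By assumption it is irreducible. Since $H$ is exact and kills no irreducible subquotient of $U$, the module $U$ is irreducible. Now apply Lemma \ref{split}.
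\end{proof}

\section{Kazhdan-Lusztig categories at conformal levels}

\subsection{Primary vectors and the split Casimir operator}
Let $\fk$ be the even part of $\g^\natural$, so $\fk=\g^\natural$ unless $\g=sl(6|1)$. Write $\fk=\bigoplus_i\fk_i$ as an orthogonal sum of simple and one dimensional ideals. For $sl(6|1)$, these are the center of $\g^\natural$, the center of $sl(4|1)_{\bar0}$, and $sl(4)$. Let $\kappa_i$ be the level of $\fk_i$ plus its dual Coxeter number, and let $C_i$ be its Casimir operator.

Table \ref{tab2} lists the $\kappa_i$, the irreducible $\fk$-summands $P$ of $\g_{-1/2}$ up to duality, and the values of the $C_i$ on them. Its last line does the same for $\g^\natural_{\bar1}$. On the weights of a simple ideal, $(\cdot|\cdot)$ is $\tau$ times the form for which the usual $\epsilon_j$ are orthonormal.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|c|}
\hline
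$\g$ & $\fk_i$ & $\tau$ & $\kappa_i$ & $P$ & $C_i$ on $P$\\ \hline
$F(4)$ & $so(7)$ & $-\frac23$ & $-\frac76$ & spin & $-\frac72$\\ \hline
$spo(2|m)$ & $so(m)$ & $-\frac12$ & $\frac{1-m}{6}$ & $\C^m$ & $\frac{1-m}{2}$\\ \hline
$osp(4|2n)$ & $sl(2),\,sp(2n)$ & $1,\,-1$ & $\frac32,\,-n-\frac12$ & $\C^2\otimes\C^{2n}$ & $\frac32,\,-2n-1$\\ \hline
$sl(2|2n)$ & $\C,\,sl(2n)$ & $-1$ & $\frac12,\,\frac12-n$ & $\C^{2n}$ & $\frac{n-1}{2n},\,\frac{1-4n^2}{2n}$\\ \hline
$sl(6|1)$ & $\C,\,\C,\,sl(4)$ & $1$ & $\frac12,\,-1,\,3$ & $\C^4$ & $\frac56,\,-\frac1{12},\,\frac{15}4$\\
 & & & & $\C$ & $\frac56,\,-\frac43,\,0$\\
 & & & & $\C^4\subset\g^\natural_{\bar1}$ & $0,\,-\frac34,\,\frac{15}4$\\ \hline
\end{tabular}
\caption{}\label{tab2}
\end{table}

Put $\phi^u=G^u$ for $u\in\g_{-1/2}$ and $\phi^u=J^u$ for $u\in\g^\natural_{\bar1}$. In both cases
\begin{equation}\label{cov}
[a(n),\phi^u(r)]=\phi^{[a,u]}(n+r)\qquad(a\in\fk).
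\end{equation}

\begin{lemma}\label{conformal}
In $W$, the vector $\omega$ equals the Sugawara vector $\omega_\fk$ of $\fk$.
\end{lemma}

\begin{proof}
By Table \ref{tab2}, $\sum_iC_i/2\kappa_i$ equals $\frac32$ on $\g_{-1/2}$ and $1$ on $\g^\natural_{\bar1}$. So every $J^a$ and $G^u$ is Virasoro primary of the same weight for $\omega$ and for $\omega_\fk$. Put $X=\omega-\omega_\fk$. Then $X_{(j)}J^a=X_{(j)}G^u=0$ for $j\geq1$. By skew-symmetry, the positive modes of $J^a$ and $G^u$ kill $X$.

Let $n>0$. We have $(:\!J^aJ^b\!:)_{(n+1)}X=\pm b(n)a(0)X=0$. Expanding the identity $[G^u_{(1)},G^v_{(n)}]X=0$ by \eqref{ope}, with $B(u,v)\neq0$, now gives $L(n)X=0$. By the PBW theorem, the ideal generated by $X$ lies in conformal weights at least $2$. Since $W$ is simple, $X=0$.
\end{proof}

Let $\rho$ be the Weyl vector of $\fk$, and let $E(\nu)$ be the finite dimensional irreducible $\fk$-module of highest weight $\nu$. Denote by $(\cdot|\cdot)_i$ the contribution of $\fk_i$ to the form on weights, and set
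\[
\la\mu,\nu\ra=\sum_i\frac{(\mu|\nu)_i}{\kappa_i},\qquad c(\nu)=\tfrac12\la\nu,\nu+2\rho\ra .
\]
We call a vector or subspace of a weak $W$-module $M$ \emph{primary} if it is killed by $a(n)$ for all $a\in\fk$ and $n>0$. By Lemma \ref{conformal}, $L(0)$ acts on a primary $\fk$-submodule $E\cong E(\nu)$ as $c(\nu)$.

Let $P\cong E(\xi)$ be a summand of $\g_{-1/2}$ or $\g^\natural_{\bar1}$. Then $P\otimes E$ is a multiplicity free sum of modules $E(\nu+\eta)$, with $\eta$ a weight of $P$. Outside the $spo(2|m)$ row, $P$ is minuscule, so exactly the dominant $\nu+\eta$ occur.

Suppose that $\phi^u(j)E=0$ for all $u\in P$ and $j>-r$. By \eqref{cov}, the map
\[
P\otimes E\to M,\qquad u\otimes w\mapsto\phi^u(-r)w,
\]
is a $\fk$-homomorphism with primary image. We say that a summand of $P\otimes E$ \emph{dies} if it lies in the kernel, and \emph{survives} otherwise. Comparing conformal weights, we find that
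\begin{equation}\label{survive}
c(\nu+\eta)-c(\nu)=r\qquad\text{if $E(\nu+\eta)$ survives.}
\end{equation}
If the $\phi^u$ are non-zero in $W$, Proposition \ref{basic}(1) shows that there is a least $r$ with $\phi^u(-r)E\neq0$ for some $u\in P$. We call it the \emph{leading exponent} of $P$ on $E$.

Let $\sigma$ be a character of $\fk$ with $\la\sigma,\eta\ra\in\Z$ for all weights $\eta$ of $W$. We may apply Proposition \ref{basic}(3) to the central current whose zero mode acts on weight $\eta$ as $\la\sigma,\eta\ra$. This \emph{spectral flow by $\sigma$} replaces
\[
a(n)\ \text{ by }\ a(n)+\delta_{n,0}\sigma(a),\qquad \phi^u(r)\ \text{ by }\ \phi^u(r+\la\sigma,\eta\ra),
\]
for $a\in\fk$ and $u$ of weight $\eta$.

\begin{lemma}\label{vacuum}
A primary vector $w$ which spans a one dimensional $\fk$-module generates an irreducible $W$-module.
\end{lemma}

\begin{proof}
Let $\nu$ be the weight of $w$. Take $P\cong E(\xi)$ as above with $\phi^u\neq0$ in $W$. Its leading exponent $r$ on $\C w$ lies in $c(\xi)+\Z$, because $\phi^u$ has conformal weight $c(\xi)$. Since $P\otimes\C w\cong E(\nu+\xi)$, formula \eqref{survive} gives $r=c(\xi)+\la\nu,\xi\ra$. Hence $\la\nu,\xi\ra\in\Z$, and the spectral flow by $-\nu$ is defined. After this flow, $\fk[t]$ kills $w$, so $L(-1)w=0$ by Lemma \ref{conformal}. Now apply Proposition \ref{basic}(2).
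\end{proof}

Let $\Omega=\sum_\alpha a_\alpha\otimes a_\alpha$, where $\{a_\alpha\}$ is an orthonormal basis of $\fk$, and let $\Omega_i$ be the part of $\Omega$ coming from $\fk_i$. On $E(\nu+\eta)\subset P\otimes E$, the operator $\Omega_i$ is the scalar $\frac12(C_i(\nu+\eta)-C_i(\nu)-C_i(\xi))$. For minuscule $P$ this is
\begin{equation}\label{eigen}
\Omega_i=(\nu+\rho|\eta)_i-(\rho|\xi)_i .
\end{equation}
Call a primary subspace \emph{singular} if it is also killed by all $G^u(r)$ with $r>0$. The next lemma is our main tool.

\begin{lemma}\label{key}
Suppose that $\g\neq sl(6|1)$. Let $E\cong E(\nu)$ be singular in a weak $W$-module, and consider the map $v\otimes w\mapsto G^v(-\frac12)w$ on $\g_{-1/2}\otimes E$.
\begin{enumerate}
\item On a surviving summand, $\sum_i\Omega_i/\kappa_i=-1$.
\item The values of $\Omega$ on two dying summands are equal or have sum $k+1$.
\end{enumerate}
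\end{lemma}

\begin{proof}
Part (1) is \eqref{survive} with $r=\frac12$ and $c(\xi)=\frac32$.

For (2) we use \eqref{ope}. On $E$, the modes $(:\!J^aJ^b\!:)_{(1)}$ and $(\partial J^d)_{(1)}$ act as $ba$ and $-d$, while $L(0)$ and the Casimir operator are scalars. So there is a scalar $N$, depending only on $\nu$, such that for $w\in E$
\[
G^u(\tfrac12)G^v(-\tfrac12)w=\big((G^u_{(0)}G^v)_{(1)}+(G^u_{(1)}G^v)_{(0)}\big)w
=\Big(NB(u,v)+\sum_\gamma b_\gamma b'_\gamma+2(k+1)d\Big)w .
\]
Every $y\in\g_{-1/2}$ satisfies $y=2[e_{-\theta},[e_\theta,y]]$, so $\sum_\gamma(y|u^\gamma)u_\gamma=2[e_\theta,y]$. For $a,a'\in\fk$, invariance of the forms therefore gives
\[
\sum_\gamma(a|b_\gamma)(b'_\gamma|a')=\sum_\gamma([a,u]|u^\gamma)(u_\gamma|[v,a'])=2B([a,u],[v,a'])=2B(u,[a,[a',v]]).
\]
Likewise $(d|a)=-B(u,[a,v])$. It follows that
\[
G^u(\tfrac12)G^v(-\tfrac12)w=(B(u,\cdot)\otimes1)\big(2\Omega^2-2(k+1)\Omega+N\big)(v\otimes w).
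\]
As $B$ is non-degenerate, $2\Omega^2-2(k+1)\Omega+N$ vanishes on every dying summand.
\end{proof}

\subsection{Kazhdan-Lusztig categories of $V_{\frac{m-4}3}(spo(2|m))$ and $V_{\frac32}(F(4))$}
Here Lemma \ref{key} allows only the trivial $\fk$-module.

\begin{theorem}\label{thm1}
For $\g$ and $k$ in the first two rows of Table \ref{tab1}, the category $KL_k^{fin}(\g)$ is semisimple.
\end{theorem}

\begin{proof}
The lowest conformal weight space of an ordinary highest weight $W$-module is a singular $E\cong E(\nu)$. We claim that $\Omega$ is a scalar on $\g_{-1/2}\otimes E$. Since $\Omega$ is traceless, its value $(\nu|\xi)$ on $E(\nu+\xi)$ is then zero, and $\nu=0$ because $\fk$ is simple. The theorem thus follows from the claim, Lemma \ref{vacuum} and Proposition \ref{reduction}.

Let $\g=spo(2|m)$. The eigenvalues of $\Omega$ lie in $\Z[\frac12]$. The numbers $-\kappa_1=\frac{m-1}6$ and $k+1=\frac{m-1}3$ do not. By Lemma \ref{key}, all summands die and $\Omega$ takes the same value on them.

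Let $\g=F(4)$. Write $\nu+\rho=(l_1,l_2,l_3)$, where $l_1>l_2>l_3>0$ all lie in $\Z$ or all lie in $\frac12+\Z$. For $\eta=\frac12(s_1,s_2,s_3)$ with $s_j=\pm1$, formula \eqref{eigen} gives $\Omega=\frac32-\frac13\sum_js_jl_j$. The sum of two such values lies in $\frac13\Z$, and $k+1=\frac52$ does not. So $\Omega$ takes a single value on the dying summands, and it takes the value $\frac76$ on the surviving ones.

Suppose that a summand survives. Then $\sum_js_jl_j=1$ for some signs, so the $l_j$ are integers and $\nu_3\geq\frac12$. The signs $(+,+,+)$, $(+,+,-)$ and $(-,-,-)$ then give three dominant weights $\nu+\eta$ with distinct values of $\Omega$, a contradiction. So all summands die, and the claim holds.
\end{proof}

\subsection{Kazhdan-Lusztig category of $V_{n-\frac12}(osp(4|2n))$}
In this case one more singular subspace is possible.

\begin{lemma}\label{osp}
Let $\g=osp(4|2n)$ with $n\geq2$. If $E\cong E(\nu)$ is singular, then $\nu=0$ or $c(\nu)=\frac12$.
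\end{lemma}

\begin{proof}
Write $\nu=(a;\mu)$, where $a\in\Z_{\geq0}$ is the weight for $sl(2)$ and $\mu=(\mu_1,\dots,\mu_n)$ is the weight for $sp(2n)$. Label each summand of $\g_{-1/2}\otimes E$ by $(p,q)=(\Omega_1,-\Omega_2)$. By \eqref{eigen}, $p$ is $\frac a2$ or $-\frac{a+2}2$, and the second value occurs exactly when $a>0$. The number $q$ runs through the distinct integers $\pm(\mu_j+n+1-j)-n$ for which $\mu\pm\epsilon_j$ is dominant.

Two values of $\Omega=p-q$ have integral sum, and $k+1\notin\Z$. By Lemma \ref{key}, all dying summands have the same $p-q$, and the surviving ones satisfy
\begin{equation}\label{ospeq}
\frac{2p}3+\frac{2q}{2n+1}=-1 .
\end{equation}
Fixing $p$, we see that $q$ takes at most two values. If $\mu_j>\mu_{j+1}$ for some $j<n$, then $\mu+\epsilon_1$, $\mu+\epsilon_{j+1}$ and $\mu-\epsilon_j$ give three. Hence $\mu=(b,\dots,b)$. So $q$ is $b$ or $-(b+n+1)$, and the second value occurs exactly when $b>0$.

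The summand $(\frac a2,b)$ violates \eqref{ospeq}, so it dies. Any summand which differs from it in exactly one label must therefore survive. Thus \eqref{ospeq} gives
\[
\frac a3=\frac{2b+1}{2n+1}\quad\text{if }b>0,\qquad\qquad \frac{a-1}3=\frac{2b}{2n+1}\quad\text{if }a>0 .
\]
If $b>0$, then $a>0$, and subtracting the equations gives $n=1$, which is excluded. So $b=0$ and $a\in\{0,1\}$. For $a=1$ we have $c(\nu)=\frac12$.
\end{proof}

\begin{theorem}\label{thm2}
For $n\geq2$, the category $KL_{n-1/2}^{fin}(osp(4|2n))$ is semisimple.
\end{theorem}

\begin{proof}
Let $M$ be an ordinary highest weight $W$-module with lowest conformal weight space $E\cong E(\nu)$. If $\nu=0$, then $M$ is irreducible by Lemma \ref{vacuum}. Otherwise $E$ has conformal weight $\frac12$. The lowest conformal weight space of a non-zero submodule is singular, so by Lemma \ref{osp} its weight is at most $\frac12$. Hence the submodule meets $E$, and it equals $M$. Now apply Proposition \ref{reduction}.
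\end{proof}

\subsection{Kazhdan-Lusztig categories of $V_{n-\frac12}(sl(2|2n))$ and $V_{-2}(sl(6|1))$}
We treat these cases together. Write $\fk=\fz\oplus\fs$, where $\fz$ is the center and $\fs=sl(m)$, with $m=2n$ and $m=4$ respectively. Split $\la\cdot,\cdot\ra$ and $c=c_\fz+c_\fs$ accordingly. By Table \ref{tab2}, the form $\la\cdot,\cdot\ra_\fs$ is positive definite. So the values of $c_\fs$ on dominant weights form a discrete set of non-negative numbers, and $c_\fs(\nu)=0$ only if $\fs$ acts trivially on $E(\nu)$.

Write $\g_{-1/2}=P^+\oplus P^-$ for $sl(2|2n)$, and $\g^\natural_{\bar1}=P^+\oplus P^-$ for $sl(6|1)$. Here $P^+=\C^m$ has weights $\eta_1,\dots,\eta_m$ in the usual order, and $P^-$ is its dual. The corresponding $\phi^u$ are non-zero in $W$. Table \ref{tab2} gives
\begin{equation}\label{norm}
\la\eta_j,\eta_j\ra=1,\qquad \la\eta_j,\eta_j\ra_\fz>0 .
\end{equation}
Indeed, $\fz$ and $\fs$ contribute $\frac{n-1}n$ and $\frac1n$ in the first case, and $\frac34$ and $\frac14$ in the second. The idea is to minimize $c_\fs$ instead of the conformal weight.

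\begin{lemma}\label{minimal}
Every ordinary highest weight $W$-module contains a one dimensional primary $\fk$-submodule.
\end{lemma}

\begin{proof}
Choose a primary $E\cong E(\nu)$ with $c_\fs(\nu)$ minimal, and suppose that $\fs$ acts non-trivially on it. Let $r_\pm$ be the leading exponents of $P^\pm$ on $E$, and let $E(\nu+\eta_i)$ and $E(\nu-\eta_j)$ be surviving summands. By \eqref{survive} and \eqref{norm},
\begin{equation}\label{sum}
r_++r_-=c(\nu+\eta_i)+c(\nu-\eta_j)-2c(\nu)=1+\la\nu+\rho,\eta_i-\eta_j\ra .
\end{equation}
In the middle expression, $c_\fs$ contributes a non-negative amount by minimality, and $c_\fz$ contributes $\la\eta_1,\eta_1\ra_\fz>0$. Since $r_++r_-$ is an integer, it is at least $1$. Put $r=r_+$ and $s=1-r\leq r_-$. Then \eqref{survive} applies to both of the maps
\[
\pi_+(v\otimes w)=\phi^v(-r)w\ \text{ on }P^+\otimes E,\qquad \pi_-(v\otimes w)=\phi^v(-s)w\ \text{ on }P^-\otimes E .
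\]
Each of $P^\pm\otimes E$ has at least two summands. As $\nu+\rho$ is regular, both $c$ and $\Omega$ separate the summands of $P^+\otimes E$, and also those of $P^-\otimes E$. So on each side at most one summand survives, and at least one dies.

We claim that only one summand dies on each side. For $sl(2|2n)$, apply the spectral flow with $\la\sigma,\eta_1\ra=\frac12-r$. It makes $E$ singular and turns $\pi_+\oplus\pi_-$ into the map of Lemma \ref{key}. By \eqref{eigen}, a value of $\Omega$ on $P^+\otimes E$ and a value on $P^-\otimes E$ have integral sum, whereas $k+1\notin\Z$. So any two dying summands on opposite sides have the same value of $\Omega$, and the claim follows.

For $sl(6|1)$, let $u\in P^-$, $v\in P^+$ and $w\in E$. Then $u(r)w=0$ because $r>-r_-$. As $sl(4|1)$ has level $-1$,
\[
u(r)v(-r)w=\big([u,v]-r(u|v)\big)w=-\big((u|\cdot)\otimes1\big)(\Omega+r)(v\otimes w).
\]
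Thus $\Omega=-r$ on $\ker\pi_+$. In the same way $\Omega=-s$ on $\ker\pi_-$, because $s>-r_+$. This proves the claim.

Consequently each side has exactly two summands, one of which survives. In particular $\pi_-\neq0$, so $r_-=s$, and \eqref{sum} gives $i=j$. Since $P^+\otimes E$ has two summands, $\nu$ restricts on $\fs$ to $b\varpi_l$, where $b>0$ and $\varpi_l$ is a fundamental weight. Dominance of $\nu+\eta_i$ means $i\in\{1,l+1\}$, and dominance of $\nu-\eta_i$ means $i\in\{l,m\}$. Hence $i=l=1$ or $i=l+1=m$. In either case one of the surviving weights $\nu\pm\eta_i$ restricts to $(b-1)\varpi_l$. This contradicts the minimality of $c_\fs(\nu)$.
\end{proof}

\begin{theorem}\label{thm3}
The categories $KL_{n-1/2}^{fin}(sl(2|2n))$, $n\geq2$, and $KL_{-2}^{fin}(sl(6|1))$ are semisimple.
\end{theorem}

\begin{proof}
Let $M$ be an ordinary highest weight $W$-module. By Lemma \ref{minimal}, its irreducible quotient contains a non-zero primary vector on which $\fk$ acts by a character $\nu$. Let $M^\nu\subset M$ be the subspace on which $\fz$ acts by $\nu$. Lift that vector to $w\in M^\nu$ of conformal weight $c(\nu)$. Then $w$ lies outside the maximal proper submodule, so it generates $M$.

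The space $M^\nu$ is stable under all $a(n)$ with $a\in\fk$. Its lowest conformal weight space is therefore a sum of primary modules $E(\mu)$, of conformal weight $c(\nu)+c_\fs(\mu)$. This weight cannot exceed that of $w$, so $c_\fs(\mu)=0$. Hence $w$ lies in the lowest conformal weight space of $M^\nu$, and it is primary and $\fs$-invariant. By Lemma \ref{vacuum}, $M$ is irreducible. Now apply Proposition \ref{reduction}.
\end{proof}

Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} together prove Theorem \ref{main}.

\begin{remark}
The paper \cite{AALY} also contains applications to tensor categories and results on $osp(1|2n)$, to which we add nothing. It further proves that $KL_{-2}^{fin}(G_2)$ is semisimple. That proof starts from the classification in \cite{ADFLM}: the irreducible ordinary modules have lowest conformal weight spaces $\mathbf{1}$, $\mathbf{7}$, $\mathbf{14}$, of weights $0$, $1$, $2$. The character computation which follows it can be omitted. A highest weight module generated by $\mathbf1$ is irreducible by Proposition \ref{basic}(2). Otherwise, a non-zero proper submodule could only start with $\mathbf{14}$, one step above $\mathbf7$. This is impossible, since $\mathbf{14}\otimes\mathbf7=\mathbf{64}\oplus\mathbf{27}\oplus\mathbf7$. Lemma \ref{split} then applies.
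\end{remark}

\end{document}
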